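\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{Amenable and non-amenable extensions of minimal rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{question}[theo]{Open question}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
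\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\begin{document}\allowdisplaybreaks\frenchspacing

\begin{abstract}
A cocycle is regular if some orbit closure of its skew product projects onto the whole base. We prove that over any irrational rotation of the circle, every recurrent absolutely continuous cocycle with values in a connected amenable Lie group is regular. This includes all connected solvable Lie groups. In contrast, over any Diophantine rotation we construct a recurrent $C^\infty$ cocycle with values in $\SL(6,\R)$ all of whose orbit closures project onto meagre sets. Hence the general regularity theorem sought by Hab\"ock and Kulagin fails even for smooth cocycles.
\end{abstract}

\maketitle

\section{Introduction}

Consider a minimal homeomorphism $T$ of a compact metric space $X$ and a continuous map $f$ from $X$ into a locally compact second countable group $G$. The skew product $T_f(x,g)=(Tx,f(x)g)$ has iterates
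\[
T_f^n(x,g)=\big(T^nx,\,f(n,x)\,g\big),
\]
where the \emph{cocycle} $f(n,x)$ is determined by $f(1,x)=f(x)$ and
\[
f(m+n,x)=f(m,T^nx)\,f(n,x),\qquad m,n\in\Z .
\]
The cocycle is \emph{recurrent} if $T_f$ has no non-empty wandering open set. It is \emph{regular} if $T_f$ has a \emph{surjective} orbit closure, that is, one which projects onto $X$. Regularity is what makes a structure theory possible: it implies that the generic orbit closures are all right translates of a single one, which is compact modulo a closed subgroup of $G$ \cite{GH}.

Atkinson \cite{Atkinson} showed that recurrent $\R^d$-valued cocycles over minimal torus rotations are regular. This was extended to abelian groups in \cite{LM,Mentzen,Kulagin} and, for rotations of locally connected compact groups, to nilpotent groups by Greschonig and Hab\"ock \cite{GH}. Hab\"ock and Kulagin \cite{HK} looked for a regularity theorem valid in all Lie groups. They proved it for the groups $\R^d\rtimes\R$ in which the action has no eigenvalue one. For general $G$ they observed that the identity components of the local essential ranges form a compact almost one-to-one extension $Y$ of $X$, and that regularity follows if $Y\to X$ is injective. They asked whether such extensions are always injective.

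Injectivity is too much to ask for, as the almost automorphic minimal sets of Johnson \cite{Johnson} and Herman \cite{Herman83} show. We prove that it suffices for the fibres of $Y\to X$ to be \emph{connected}. Whether the fibres of such minimal sets are connected is a question that goes back to Herman in the case of $\SL(2,\R)$, see \cite{HJ}. For amenable groups we reduce it to a property of real-valued cocycles, and obtain the following (Theorem \ref{t:amenable} and Corollary \ref{c:circle}).

\smallskip
\emph{Let $T$ be any irrational rotation of the circle and $G$ a connected amenable group. A recurrent cocycle $f$ with values in $G$ is regular as soon as $\chi\circ f$ is absolutely continuous for every continuous homomorphism $\chi:G\to\R$.}
\smallskip

In particular this applies to all recurrent $C^1$ cocycles in connected solvable Lie groups. For $C^\infty$ cocycles the conclusion holds on tori of any dimension, for all rotations outside a set which is both meagre and of measure zero. Without amenability the answer to the regularity problem is negative (Theorem \ref{t:counter}).

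\smallskip
\emph{Over every Diophantine rotation of the circle there is a recurrent $C^\infty$ cocycle with values in $\SL(6,\R)$ such that every orbit closure projects onto a meagre set.}
\smallskip

Over these rotations every recurrent smooth $\R^d$-valued cocycle is a coboundary, so the phenomenon has no abelian counterpart. Its source is that a smooth linear cocycle can contain a prescribed \emph{step} cocycle on a discontinuous invariant sub-bundle.

Here is the plan. Section \ref{s:basic} collects the facts we use. In Section \ref{s:atkinson} we prove Atkinson's lemma over extensions with connected fibres, for arbitrary connected Lie groups, and in Section \ref{s:amenable} we establish connectedness in the amenable case. Section \ref{s:step} constructs a non-regular step cocycle with values in a free group. The last section embeds it in a smooth cocycle by a Newton iteration. We do not determine exactly which non-amenable groups admit smooth counterexamples, and the real-analytic case remains open.

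\section{Basic facts and notions}\label{s:basic}

Throughout, $X$ is an infinite compact metrisable abelian group and $Tx=x+\alpha$ is minimal. We write $\T=\R/\Z$, and $\|x\|$ for the distance from $x\in\T$ to $0$. The letters $c,C$ denote positive constants which may change from line to line. Cocycles are continuous unless they are called step cocycles.

The \emph{essential range} $E_x=E_x(f)$ is the set of all limits of sequences $f(n_k,x_k)$ with $n_k\neq0$, $x_k\to x$ and $T^{n_k}x_k\to x$. We also put
\[
P_x=P_x(f)=\big\{g\in G:(x,g)\in\overline{T_f^{\Z}(x,e)}\big\},\qquad
\mc D(f)=\{x:E_x=P_x\}.
\]
The following facts are proved in \cite[Sections 1 and 2]{GH}. Passing from $x$ to $T^nx$ conjugates both $E_x$ and $P_x$ by $f(n,x)$. The cocycle is recurrent if and only if $e\in E_x$ for some $x$, and then this holds for every $x$. In that case $\mc D(f)$ is comeagre, and $E_x$ is a closed subgroup for $x\in\mc D(f)$. If $f$ is regular, then for every $x\in\mc D(f)$ the orbit closure of $(x,e)$ is surjective. These orbit closures are right translates of each other, and the corresponding groups $E_x$ are conjugate.

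We shall use the Denjoy--Koksma inequality \cite[Chapter VI]{Herman79}: if $\varphi:\T\to\R$ has bounded variation and $q$ is the denominator of a convergent of $\alpha$, then
\begin{equation}\label{e:DK}
\Big|\varphi(q,x)-q\int\varphi\Big|\le\Var\varphi\qquad\text{for all }x .
\end{equation}

Recurrence of our counterexample will come from a symmetry.

\begin{lem}\label{l:reversible}
If $f(n,0)=f(-n,0)$ for all $n$, then $f$ is recurrent.
\end{lem}

\begin{proof}
We have $f(2n,-n\alpha)=f(n,0)f(-n,0)^{-1}=e$. So for every open neighbourhood $V$ of $e$ and every $k$, the open set of those $x$ with $f(n,x)\in V$ for some $n>k$ is dense. By Baire's theorem there are $x$ and $n_1<n_2<\cdots$ with $f(n_k,x)\to e$. We may assume $T^{n_k}x\to z$. Then $f(n_{k+1}-n_k,T^{n_k}x)\to e$, so $e\in E_z$.
\end{proof}

\section{The Atkinson Lemma over connected fibres}\label{s:atkinson}

In this section $G$ is a connected Lie group with Lie algebra $\mf g$, and $f$ is recurrent. Fix $x_0\in\mc D(f)$. Let $H$ be the identity component of $E_{x_0}$ and $\mf h$ its Lie algebra. The cocycle $\Ad f$ acts on $X\times\Gr(\mf g)$, where $\Gr(\mf g)$ is the Grassmannian of subspaces of dimension $\dim\mf h$. Let
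\begin{equation}\label{e:Y}
Y=\overline{T_{\Ad f}^{\Z}(y_0)},\qquad y_0=(x_0,\mf h),
\end{equation}
and let $\pi:Y\to X$ be the projection. We write $T$ also for the action on $Y$, and $f(n,y)$ for $f(n,\pi y)$.

Proposition 4.1 of \cite{HK} states the following. If $I$ is the stabiliser of $H$ in $\Aut(G)^0$, then the orbit closure of $(x_0,I)$ in $X\times\Aut(G)^0/I$ is compact and minimal, and has exactly one point over each point of $\mc D(f)$. Being compact, this orbit closure is mapped homeomorphically onto $Y$ by $(x,aI)\mapsto(x,a\mf h)$. So each $y\in Y$ determines a closed connected subgroup $H_y$, and
\[
H_{T^ny}=f(n,y)\,H_y\,f(n,y)^{-1}.
\]
Moreover, if $y_k\to y$, then $H_{y_k}=a_k(H_y)$ for automorphisms $a_k$ tending to the identity. Fix a left-invariant Riemannian distance $d$ on $G$ and put $|g|=d(g,e)$. Since closed balls are compact, it follows that $(y,g)\mapsto d(g,H_y)$ is continuous.

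When $\pi$ is injective, the next theorem follows from \cite[Propositions 3.3 and 3.4]{HK}. The first two steps of the proof adapt Atkinson's argument.

\begin{theo}\label{t:atkinson}
Suppose that $X$ is locally connected and that all fibres of $\pi:Y\to X$ are connected. Then $f$ is regular, and $E_{x_0}$ has finitely many connected components.
\end{theo}

\begin{proof}
Put
\[
\ell(n,y)=d\big(f(n,y),H_{T^ny}\big)=\min\big\{|g|:g\in f(n,y)H_y\big\}.
\]
This function is continuous in $y$. The second expression gives
\[
\ell(m+n,y)\le\ell(m,T^ny)+\ell(n,y),\qquad \ell(-n,T^ny)=\ell(n,y).
\]
Hence $\Lambda(n)=\max_y\ell(n,y)$ is even and subadditive. We shall prove that it is bounded.

\emph{Step 1.} As $H$ is open in $E_{x_0}$, there is $r>0$ with $d(g,H)>r$ for all $g\in E_{x_0}\setminus H$. We claim that $x_0$ has a neighbourhood $U$ such that
\begin{equation}\label{e:gap}
\ell(n,y)\neq r\quad\text{whenever }\pi y\in U\text{ and }T^n\pi y\in U .
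\end{equation}
Suppose not. Since $\pi^{-1}(x_0)=\{y_0\}$, there are $y_k\to y_0$ and $n_k$ with $T^{n_k}y_k\to y_0$ and $\ell(n_k,y_k)\to r$. By continuity we may take the $y_k$ in the orbit of $y_0$, so that $H_{y_k}\subseteq P_{\pi y_k}$. Choose $g_k\in f(n_k,y_k)H_{y_k}$ with $|g_k|=\ell(n_k,y_k)$, and pass to a subsequence with $g_k\to g$. The point $(T^{n_k}\pi y_k,g_k)$ lies in the orbit closure of $(\pi y_k,e)$, so $g\in E_{x_0}$. But
\[
d(g,H)=\lim_k d(g_k,H_{T^{n_k}y_k})=\lim_k\ell(n_k,y_k)=r,
\]
contrary to the choice of $r$.

\emph{Step 2.} Choose a connected open neighbourhood $V$ of $x_0$ with $V+V-V\subseteq U$. Since $\pi$ is a closed map with connected fibres, $\tilde V=\pi^{-1}(V)$ is connected. Choose $N$ such that every point of $X$ enters $V$ at some time in $[0,N]$, and put
\[
M=r+2N\Lambda(1),\qquad A=\{n\in\Z:\Lambda(n)\le M\}.
\]
Then
\begin{equation}\label{e:local}
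y\in\tilde V,\quad T^ny\in\tilde V,\quad \ell(n,y)<r\qquad\Longrightarrow\qquad n\in A .
\end{equation}
Indeed, $n\alpha\in V-V$, so by \eqref{e:gap} the function $\ell(n,\cdot)$ omits the value $r$ on $\tilde V$. It is therefore less than $r$ on all of $\tilde V$. For any $y'\in Y$, choose $j\in[0,N]$ with $T^jy'\in\tilde V$. Then $\ell(n,y')\le\ell(n,T^jy')+2\Lambda(j)\le M$.

Since $e\in E_{x_0}$ and $T$ has no periodic points, \eqref{e:local} shows that $A$ is infinite.

\emph{Step 3.} For each $n\in A+A$ choose $j_n\in[0,N]$ with $T^{n+j_n}x_0\in V$, and then $g_n\in f(n+j_n,x_0)H$ with $|g_n|\le 2M+N\Lambda(1)$. By compactness we can split $A+A$ into finitely many classes so that $j_n=j_{n'}$ and $|g_{n'}g_n^{-1}|<r$ whenever $n,n'$ are in the same class. For such $n,n'$ and $y=T^{n+j_n}y_0$ we have
\[
g_{n'}g_n^{-1}\in f(n'-n,y)H_y .
\]
Hence $n'-n\in A$ by \eqref{e:local}. Thus $A+A\subseteq A+F$ for a finite set $F$.

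An infinite symmetric set of integers with this property has bounded gaps. (This is the simplest case of a theorem of Schreiber, see \cite{Fish}.) To see it, fix $a\in A$ with $F\subseteq(-a,a)$. For every $b\in A$ we have $a+b\in A+F$, so $A$ meets $(b,b+2a)$. By subadditivity, $\Lambda$ is bounded.

Since $H\subseteq P_{x_0}$, the orbit closure of $(x_0,e)$ contains $\{T^nx_0\}\times f(n,x_0)H$ for every $n$. Its intersection with the compact set $X\times\{|g|\le\sup\Lambda\}$ thus has dense projection, and so projects onto $X$. Finally, every $g\in E_{x_0}=P_{x_0}$ satisfies $d(g,H)\le\sup\Lambda$. The open subgroup $H$ is therefore cocompact in $E_{x_0}$, and so of finite index.
\end{proof}

\section{Regularity in amenable groups}\label{s:amenable}

In an amenable group, a disconnected fibre forces a special kind of orbit for a real-valued factor of the cocycle.

\begin{defi}
A real cocycle $\varphi$ has a \emph{lacunary orbit} at $x$ if
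\[
\sup_{n\in\Z}\varphi(n,x)<\infty,\qquad \inf_{n\in\Z}\varphi(n,x)=-\infty,
\]
and $0$ is an isolated point of $P_x(\varphi)$.
\end{defi}

A discrete orbit which tends to $-\infty$ in both time directions is an example. Continuous real cocycles can have discrete orbits and other exceptional limit sets, see Besicovitch \cite{Besicovitch} and Krygin \cite{Krygin}. The next lemma is in the spirit of Matsumoto and Shishikura \cite{MS}, who excluded minimal sets for non-trivial cocycles of bounded variation and zero mean.

\begin{lem}\label{l:lacunary}
\textup{(i)} Over an irrational rotation of $\T$, an absolutely continuous real cocycle has no lacunary orbit.

\textup{(ii)} For every $d$ there is a comeagre set $\Omega_d\subseteq\T^d$ of full measure such that, for $\alpha\in\Omega_d$, no real $C^\infty$ cocycle has a lacunary orbit.
\end{lem}

\begin{proof}
Let $\varphi(n,x)$ be bounded above but not below. Then $\int\varphi=0$ by unique ergodicity. Put
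\[
u(z)=\sup\big\{t:(z,t)\in\overline{T_\varphi^{\Z}(x,0)}\big\}\in[-\infty,\infty).
\]
This function is upper semicontinuous and bounded above, and $u\circ T=u+\varphi$. If $u\ge-1$ on a non-empty open set, then $u$ is bounded by minimality, and so is $\varphi(n,x)$. Hence the open set $\{u<-1\}$ is dense. Take a small ball $O$ in this set, close to $x$ and with $x\notin\overline O$. Note that $T^nx\in O$ implies $\varphi(n,x)<-1$.

Suppose that we can find integers $q_k,j_k\geq1$ such that $\varphi(q_k,\cdot)\to0$ uniformly and the points $x+jq_k\alpha$, $0\le j\le j_k$, lie on the shortest segment from $x$ to a point $x+j_kq_k\alpha\in O$. Then the values $\varphi(jq_k,x)$ go from $0$ to below $-1$ in steps tending to zero. Letting $O$ approach $x$, we get $[-1,0]\subseteq P_x(\varphi)$, so the orbit is not lacunary.

(i) Take for $q_k$ the denominators of $\alpha$. Then $0\ne q_k\alpha\to0$, which gives $j_k$ after passing to the subsequence for which $q_k\alpha$ has the right sign. The uniform convergence $\varphi(q_k,\cdot)\to0$ is clear for trigonometric polynomials of mean zero, which are coboundaries. It extends to absolutely continuous $\varphi$ by \eqref{e:DK} and approximation in variation.

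(ii) For each large $N$ fix distinct primes $r_1,\dots,r_d\in[N,2N]$, and let $q$ be their product. Consider those $\alpha$ such that, for every open cone in a countable base of cones, there are infinitely many $N$ with
\[
\alpha=a+v,\qquad a=(p_1/r_1,\dots,p_d/r_d),\quad r_i\nmid p_i,\qquad 0<|v|<q^{-3},
\]
and with $v$ in that cone. They form a dense $G_\delta$-set. For such $N$, the sum $\varphi(q,z)$ differs by $O(q^2|v|)$ from
\[
\sum_{j=0}^{q-1}\varphi(z+ja)=q\sum_{0\ne m\in r_1\Z\times\dots\times r_d\Z}\hat\varphi(m)e^{2\pi i\langle m,z\rangle},
\]
which tends to zero uniformly since $\varphi$ is smooth. Also $q\alpha=qv\to0$. Choosing a narrow cone around the direction from $x$ to the centre of $O$ gives the required $j_k$.

Let $\Omega_d$ consist of the minimal rotations in this $G_\delta$-set together with all Diophantine vectors. For the latter, every smooth function of mean zero is a coboundary.
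\end{proof}

\begin{prop}\label{p:connected}
Let a connected amenable Lie group $G$ act linearly on a finite-dimensional real vector space $V$. Let $f:X\to G$ be a cocycle such that $\chi\circ f$ has no lacunary orbit, for every continuous homomorphism $\chi:G\to\R$. If a minimal set $Y\subseteq X\times\mathbb P(V)$ has a fibre consisting of one point, then all its fibres are connected.
\end{prop}

\begin{proof}
\emph{Step 1.} Choose a composition series $0=V_0\subset\dots\subset V_m=V$. The Lie algebra of the image of $G$ in $\GL(V_j/V_{j-1})$ is reductive, by irreducibility. Its semisimple part is compact, by amenability, and its centre acts by real or complex scalars. So $V_j/V_{j-1}$ has a Euclidean norm which each $g\in G$ multiplies by $e^{\chi_j(g)}$, for a homomorphism $\chi_j:G\to\R$.

By minimality, $Y$ is either contained in or disjoint from each $X\times\mathbb P(V_j)$. Replacing $V$ by a suitable $V_j$, we may assume that $Y$ misses $X\times\mathbb P(V_{m-1})$. Multiplying the representation by $e^{-\chi_m}$, we may also assume $\chi_m=0$. Then
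\[
\tilde Y=\big\{(z,v):(z,[v])\in Y,\ \|v+V_{m-1}\|=1\big\}
\]
is a compact invariant subset of $X\times V$.

Fix $x\in X$. Let $F$ be the fibre of $\tilde Y$ over $x$ and $W$ its linear span. The maps $f(n,x)|_W:W\to V$ are uniformly bounded, because they are so on $F$. Let $\Sigma$ be the set of their limits along sequences with $T^{n_k}x\to x$. Its elements map $F$ into $F$, hence $W$ into $W$. By the cocycle identity and a diagonal argument, $\Sigma$ is a compact semigroup of endomorphisms of $W$ containing the identity. The connected component $\Sigma^0$ of the identity is a compact subsemigroup.

Let $p\in\Sigma^0$ be an idempotent of least rank. If $\rank p=1$, then $pF=\{\pm v_0\}$ for some $v_0$. For every $v\in F$, the connected set $\Sigma^0v\subseteq F$ then joins $v$ to $v_0$ or $-v_0$, so the fibre of $Y$ over $x$ is connected. As $p\neq0$, it remains to exclude $\rank p\ge2$, which we assume from now on.

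\emph{Step 2.} Put $W_j=(W\cap V_j)/(W\cap V_{j-1})\subseteq V_j/V_{j-1}$, and discard the indices with $W_j=0$. For the remaining ones, $\chi_j(f(n,x))$ is bounded above. Any limit $g:W\to V$ of maps $f(n_k,x)|_W$ induces on $W_j$ a similarity, possibly zero, of ratio $\lim_k\exp\chi_j(f(n_k,x))$. The rank of $g$ is at least the sum of the $\dim W_j$ for which this ratio is non-zero.

The idempotent $p$ induces either zero or the identity on each $W_j$. Let $J$ be the set of indices where it induces the identity. Taking traces gives $\rank p=\sum_{j\in J}\dim W_j$. Define
\[
\varphi=\sum_{j\in J}(\dim W_j)\,\chi_j\circ f,\qquad
\Delta(g)=\prod_{j\in J}\big|\det(g|_{W_j})\big|\quad(g\in\Sigma).
\]
The function $\Delta$ is continuous and multiplicative on the compact semigroup $\Sigma$, so $\Delta\le1$. Its values include $e^t$ for every $t\in P_x(\varphi)$.

The sequence $\varphi(n,x)$ is bounded above. If $T^{n_k}x$ converges to a point with a one-point fibre, then every limit of $f(n_k,x)|_W$ has rank one. As $\rank p\ge2$, one of its ratios with $j\in J$ vanishes. Hence $\varphi(n_k,x)\to-\infty$. Since the orbit of $x$ is not lacunary, $0$ is not isolated in $P_x(\varphi)$. So there are $g_k\in\Sigma$ with $\Delta(g_k)<1$ and $\Delta(g_k)\to1$.

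\emph{Step 3.} As $\Delta(p)=1$, we may replace $g_k$ by $pg_kp$. On $p\Sigma p$ we have $\Delta(g)=|\det(g|_{pW})|$. The elements of $p\Sigma p$ with $\Delta=1$ form a compact subsemigroup of $\GL(pW)$, hence a group with identity $p$. A subsequence of $(g_k)$ converges to an element of this group. Multiplying by its inverse, we may assume $g_k\to p$.

We now use a device from the theory of compact semigroups, compare \cite{MoSh}. Consecutive terms of the sequence $p,g_k,g_k^2,\dots$ are at distance at most $C\|g_k-p\|$, and $\Delta$ tends to zero along it. A Hausdorff limit of the closures of these sequences, as $k\to\infty$, is therefore a connected subset of $p\Sigma p$ containing $p$ and an element $g$ with $\Delta(g)=0$. Then $g\in\Sigma^0$ and $\rank g<\rank p$. The closure of the powers of $g$ contains an idempotent, which contradicts the choice of $p$.
\end{proof}

\begin{theo}\label{t:amenable}
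Let $T$ be a minimal rotation of a locally connected compact group, $G$ a connected amenable locally compact second countable group, and $f:X\to G$ a recurrent cocycle. Suppose that $\chi\circ f$ has no lacunary orbit, for every continuous homomorphism $\chi:G\to\R$. Then $f$ is regular. If $G$ is a Lie group, then the groups $E_x$, $x\in\mc D(f)$, are conjugate and have finitely many components.
\end{theo}

\begin{proof}
Let $G$ be a Lie group. The Pl\"ucker embedding realises the set $Y$ of \eqref{e:Y} as a minimal subset of $X\times\mathbb P(\bigwedge^{\dim\mf h}\mf g)$. Its fibres are connected by Proposition \ref{p:connected}, and Theorem \ref{t:atkinson} applies.

In general, the Gleason--Yamabe theorem provides a compact normal subgroup $K$ such that $G/K$ is a Lie group. The hypotheses pass to $G/K$. The map $X\times G\to X\times G/K$ is proper, so it sends orbit closures onto orbit closures. Hence $f$ is regular.
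\end{proof}

Together with Lemma \ref{l:lacunary} this yields the result announced in the introduction.

\begin{cor}\label{c:circle}
Let $G$ be as in Theorem \ref{t:amenable}. A recurrent cocycle $f$ with values in $G$ is regular in each of the following cases:
\begin{enumerate}
\item[(i)] $T$ is any irrational rotation of $\T$, and all $\chi\circ f$ are absolutely continuous;
\item[(ii)] $T$ is the rotation of $\T^d$ by $\alpha\in\Omega_d$, and all $\chi\circ f$ are $C^\infty$.
\end{enumerate}
\end{cor}

\begin{rem}
Only homomorphisms built from the moduli of the eigenvalues of $\Ad$ enter the proof. They vanish for nilpotent groups, so for connected nilpotent Lie groups we recover the regularity theorem of \cite{GH} with no smoothness assumption. The result of \cite{HK} on $\R^d\rtimes\R$ also needs no smoothness, and in that respect it is not contained in ours.
\end{rem}

\section{A non-regular step cocycle}\label{s:step}

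From now on $X=\T$ and $\alpha\in(0,1)$ is \emph{Diophantine}: there are $\kappa>0$ and $\tau\ge1$ with $\|n\alpha\|\ge\kappa|n|^{-\tau}$ for all $n\neq0$. Step functions have finitely many discontinuities and are taken to be right-continuous. They generate cocycles and skew products by the usual formulas.

\begin{defi}
A group-valued step function $B$ on $\T$ is \emph{admissible} if it is continuous outside a finite set $D=-D$ containing $0$ and $\frac12$, and
\begin{enumerate}
\item[(i)] $B(-x)=B(x)^{-1}$ for $x\notin D$, and $B=e$ near $0$ and near $\frac12$;
\item[(ii)] there are $c_0\in(0,1)$ and $\nu\ge1$ with
\begin{equation}\label{e:sep}
\|z-z'-n\alpha\|\ge c_0|n|^{-\nu}\qquad(z,z'\in D,\ n\neq0).
\end{equation}
\end{enumerate}
\end{defi}

We first find an admissible cocycle with a discrete orbit. The construction uses sign cocycles of the kind studied by Veech \cite{Veech}, together with Yoccoz's idea \cite{Yoccoz} of two components which grow on alternating ranges of time. Let $\mathbb D$ be the infinite dihedral group of the maps $t\mapsto\pm t+k$, $k\in\Z$.

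\begin{lem}\label{l:discrete}
There is an admissible $A:\T\to\mathbb D\times\mathbb D$ such that, for almost every $x$, $A(n,x)$ leaves every finite set as $|n|\to\infty$.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $I=(\frac14,\frac13)$. For $d\in\T$ define the even function
\[
\epsilon_d(x)=\sign\prod_{z=\pm d,\ \pm(d+\alpha/2)}\sin2\pi(x-z).
\]
Let $\xi_d$ equal $1$ on $I$, $-\epsilon_d$ on $-I$, and $0$ elsewhere. Put $A_d(x)t=\epsilon_d(x)t+\xi_d(x)$. Then $A_d(-x)=A_d(x)^{-1}$ away from the discontinuities. If $2d\ne0$ and $2d+\alpha\neq0$, then $A_d=e$ near $0$ and $\frac12$.

Suppose that $d=N\alpha$ with $N\ge1$, and ignore a countable invariant set of points $x$. The function
\[
s(x)=\sign\prod_{j=-2N-1}^{2N-1}\sin2\pi(x+j\alpha/2)
\]
satisfies $s(x+\alpha)s(x)=\epsilon_d(x)$ and $s(\alpha-x)=-s(x)$. Put $\zeta(x)=s(x+\alpha)\xi_d(x)$. The first identity gives $|A_d(n,x)0|=|\zeta(n,x)|$, and the two together show that $\zeta$ is even. Hence $\int\zeta=2\int_Is(x+\alpha)\,dx$.

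The last integral equals $\pm\frac14\pm\frac13+2\sum\pm z$, where $z$ runs over the sign changes of the integrand in $I$. There are $O(N)$ of them, and each satisfies $2z\in\Z+j\alpha$ with $j=O(N)$. So $6\int\zeta=k+l\alpha$ with $k$ an odd integer and $l$ an integer of size $O(N^2)$. It follows that $|\int\zeta|\ge cN^{-2\tau}$.

We have $\Var\zeta\le CN$. The largest denominator $q\le|n|^{1/2}$ of $\alpha$ satisfies $q\ge c|n|^{1/(2\tau)}$. Cutting the sum $\zeta(n,x)$ into blocks of length $q$ and using \eqref{e:DK}, we obtain
\[
|\zeta(n,x)|\ge cN^{-2\tau}|n|-CN|n|^{1-1/(2\tau)} .
\]
Thus there is an integer $K>\tau$ such that, for all large $M$,
\begin{equation}\label{e:drift}
|A_{N\alpha}(n,x)0|\ge|n|^{1/2}\qquad\text{if }1\le N\le2M\text{ and }|n|\ge M^K .
\end{equation}

\emph{Step 2.} Take a large integer $M_1$ and put $M_{j+1}=M_j^{K+1}$. By Dirichlet's theorem choose integers $1\le m_j\le M_j$ with $\|m_j\alpha\|\le1/M_j$. Define points of $\T$ by
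\[
d_1=\sum_{j\text{ odd}}m_j\alpha,\qquad d_2=\sum_{j\text{ even}}m_j\alpha,
\]
and let $A=(A_{d_1},A_{d_2})$.

Put $N_j=m_j+m_{j-2}+\cdots\le2M_j$. If $i\equiv j$ modulo $2$, then $A_{d_i}$ and $A_{N_j\alpha}$ differ on a set of measure $O(1/M_{j+2})$. So their cocycles agree for all $|n|\le M_{j+1}^K$, outside a set of points of measure $O(1/M_{j+1})$. By \eqref{e:drift} and the Borel--Cantelli lemma, for almost every $x$ and all large $j$,
\[
|A_{d_i}(n,x)0|\ge|n|^{1/2}\qquad\text{for }M_j^K\le|n|\le M_{j+1}^K .
\]
Hence $A(n,x)$ leaves every finite set.

\emph{Step 3.} It remains to check admissibility. Let $k_1,k_2$ be integers with $0<\max|k_i|\le24$, and let $n\in\Z$. Let $S_j$ be the $j$-th partial sum of $k_1m_1+k_2m_2+k_1m_3+\cdots$. Then
\[
|S_j|\le48M_j,\qquad \|k_1d_1+k_2d_2-S_j\alpha\|\le48/M_{j+1}.
\]
Take the least $j$ with $M_j\ge|n|$. The numbers $S_j,S_{j+1},S_{j+2}$ are not all equal, so one of them, say $S_i$, differs from $n$. As $M_1$ is large and $M_i\le C(1+|n|)^{(K+1)^3}$, we get
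\begin{equation}\label{e:ddioph}
\|k_1d_1+k_2d_2-n\alpha\|\ge\kappa(49M_i)^{-\tau}-48M_i^{-K-1}\ge c(1+|n|)^{-\nu}
\end{equation}
with $\nu=\tau(K+1)^3$. In particular $2d_i\ne0$ and $2d_i+\alpha\neq0$ for $i=1,2$.

Let $D$ consist of $0,\pm\frac14,\pm\frac13$, the points $\pm d_i$ and $\pm(d_i+\alpha/2)$, and the translates of all these by $\frac12$. For $z,z'\in D$,
\[
12(z-z'-n\alpha)=k_1d_1+k_2d_2+(l-12n)\alpha
\]
with $|k_i|\le24$ and $|l|\le12$. If $k_1=k_2=0$, then $|l|\le6$, so $l-12n\ne0$ for $n\neq0$ and the Diophantine condition applies. Otherwise \eqref{e:ddioph} applies. This proves \eqref{e:sep}.
\end{proof}

We next lift $A$ to a free group. There a discrete orbit separates the phase space, as a proper line separates the plane.

\begin{prop}\label{p:step}
There is an admissible $B:\T\to\SL(2,\Z)$, with unipotent values, such that $\{T^nx:B(n,x)\in K\}$ is nowhere dense for every $x\in\T$ and every finite set $K\subseteq\SL(2,\Z)$.
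\end{prop}

\begin{proof}
Let $A$ and $D$ be as above. The set $D\setminus\{0,\frac12\}$ cuts $\T$ into an interval around $0$, an interval around $\frac12$, and pairs of intervals $\pm I_1,\dots,\pm I_r$. Choose unipotent matrices $a_1,\dots,a_r$ which freely generate a subgroup $\Gamma$ of $\SL(2,\Z)$. For example, take $a_i=a^iba^{-i}$ with
$a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$.
Put $B=a_i^{\pm1}$ on $\pm I_i$, and $B=e$ on the other two intervals. Then $B$ is admissible, and $A$ is a homomorphic image of $B$. So we can choose $y$ with $y\notin D+\Z\alpha$ and $2y\notin\Z\alpha$ such that $B(n,y)$ leaves every finite set.

Let $O\subseteq\T\times\Gamma$ be the union of the $T_B$-orbits of $(y,e)$ and $(\alpha-y,e)$. Away from $D+\Z\alpha$, the map $(x,g)\mapsto(\alpha-x,g)$ conjugates $T_B$ to its inverse, so it exchanges these two orbits. Each section $O_g=\{x:(x,g)\in O\}$ is therefore finite and invariant under $x\mapsto\alpha-x$. It contains no fixed point of this reflection, so it has even cardinality. It is also disjoint from $D$.

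Hence there is a locally constant function $\theta_g:\T\setminus O_g\to\Z/2\Z$ which changes its value at every point of $O_g$. It is unique up to an additive constant. Counting points of $O_g$ on either side of $\alpha/2$ shows that
\begin{equation}\label{e:theta}
\theta_g(\alpha-x)=\theta_g(x).
\end{equation}

Let $I$ be one of our intervals and $h$ the value of $B$ on it. For $x\in I$ we have $x\in O_g$ if and only if $x+\alpha\in O_{hg}$. Therefore
\[
\gamma(g,I)=\theta_{hg}(x+\alpha)-\theta_g(x)
\]
does not depend on $x\in\overline I\setminus O_g$. For the intervals around $0$ and $\frac12$ it vanishes, by \eqref{e:theta} at $x=0$ and $x=\frac12$. The same identity gives $\gamma(a_ig,-I_i)=-\gamma(g,I_i)$.

The graph on $\Gamma$ with edges $\{g,a_ig\}$ is a tree. So we can adjust the additive constants, one vertex at a time, to make every $\gamma(g,I_i)$ vanish. Then $\theta(x,g)=\theta_g(x)$ is a $T_B$-invariant function on the complement of $O$.

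Suppose the assertion fails. Then for some $x$ and $g\in\Gamma$ the set $\{T^nx:B(n,x)=g\}$ is dense in an open interval $I'$. Choose $(z,g')\in O$ with $z\in I'$. The orbit of $(x,g^{-1}g')$ is dense in $I'\times\{g'\}$. Since $O_{g'}$ is finite, this orbit is not contained in $O$, so it is disjoint from $O$ and $\theta$ is constant on it. But $\theta_{g'}$ changes its value at $z$, a contradiction.
\end{proof}

\section{Non-regularity in $\SL(6,\R)$}\label{s:smooth}

\begin{theo}\label{t:counter}
For every Diophantine $\alpha$ there is a recurrent $C^\infty$ cocycle $f:\T\to\SL(6,\R)$ over the rotation by $\alpha$ such that every $T_f$-orbit closure projects onto a meagre subset of $\T$. In particular, $f$ is not regular.
\end{theo}

This will follow from Proposition \ref{p:step} and the next result.

\begin{prop}\label{p:embed}
Let $B:\T\to\GL(m,\R)$ be admissible, and suppose that no value of $B$ has the eigenvalue $-1$. Then there are a $C^\infty$ map $f:\T\to\GL(3m,\R)$ and linear maps $J(x):\R^m\to\R^{3m}$ such that, for all $x\in\T$, $t\in\R^m$ and $n\in\Z$,
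\begin{gather*}
f(x)J(x)=J(x+\alpha)B(x),\qquad c|t|\le|J(x)t|\le C|t|,\\
f(n,-x)=f(-n,x),\qquad (-1)^m\det f(x)>0 .
\end{gather*}
\end{prop}

We first write $B$ as a difference equation with smooth coefficients, by multiplying its jumps by a function that is flat on $D$. This equation is singular, so it does not define a smooth cocycle. We then add a small non-singular term of higher order, and show that a smooth counterterm makes the new equation equivalent to the old one. The use of a counterterm follows the inverse method of Craig \cite{Craig} and P\"oschel \cite{Poschel} for Schr\"odinger operators.

\subsection*{The singular equation}
Let $\nu$ be as in \eqref{e:sep}, and put $\eta=1/(2\nu)$ and $s=2+1/\eta$. For a smooth matrix function $a$ on an interval $I$, define the Gevrey norm
\[
|a|_I=\sum_{k\ge0}\frac{\sup_I\|a^{(k)}\|}{k!^{\,s}},
\]
and write $|a|=|a|_{\T}$. These norms are submultiplicative by Leibniz's rule. On each component $(z,z')$ of $\T\setminus D$ put
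\[
\omega(x)=\exp\big(-(x-z)^{-\eta}-(z'-x)^{-\eta}\big),
\]
and let $\omega=0$ on $D$. This function is even. Let $\beta(x)=\sin2\pi x$.

If $\delta=\dist(x,D)$, Cauchy's estimate on the disc of radius $\delta/2$ gives
\[
|\omega^{(k)}(x)|\le k!\,(2/\delta)^ke^{-c\delta^{-\eta}}\le C^kk!^{\,1+1/\eta}.
\]
So the product of $\omega$ with any step function whose jumps lie in $D$ is smooth and has finite norm. In the same way, the $k$-th derivatives of $1/\omega$ and $1/\beta$ are at most $k!\,(2/\delta)^k\exp(C\delta^{-\eta})$. Since $\sum_kt^k/k!^{\,\vartheta}\le\exp(\vartheta t^{1/\vartheta})$ for $\vartheta\ge1$, we obtain
\begin{equation}\label{e:inverse}
|1/\omega|_I+|1/\beta|_I\le\exp\big(C\dist(I,D)^{-\eta}\big).
\end{equation}
The same inequality applies to rescalings of a fixed partition of unity of Gevrey class $2$. For $0<\delta<1$ it gives a partition of unity on $\T$ with $O(1/\delta)$ members, each supported in an interval of length at most $\delta$ and of norm at most $\exp(C\delta^{-\eta})$.

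Let $\mc A_\rho$ be the Banach algebra of series $Z=\sum_{n\in\Z}a_n\sigma^n$ with real $2m\times2m$ matrix functions $a_n$, where
\[
\sigma a=a(\cdot+\alpha)\,\sigma,\qquad \|Z\|_\rho=\sum_n|a_n|e^{\rho|n|}<\infty .
\]
Let $\mc N$ be the closed subspace of all elements
\[
[P,Q,R]=\begin{pmatrix}\sigma Q-P\\ R\end{pmatrix}
\]
with $m\times2m$ matrix functions $P,Q,R$. It contains all terms of degree zero in $\sigma$, and the norms $\|\cdot\|_\rho$ are equivalent on it.

The step function $S=(B-1)(B+1)^{-1}$ is odd outside $D$ and vanishes near $0$ and $\frac12$. The matrices $1\pm S$ are invertible, and $B=(1+S)(1-S)^{-1}$. Our singular operator is $L_0=[P_0,Q_0,R_0]\in\mc N$, where in $m\times m$ blocks
\[
P_0=(1,\ \beta),\qquad Q_0=(1,\ -\beta),\qquad R_0=(-\omega S,\ \omega\beta).
\]
It encodes $B$ in the following sense. The bounded function
\[
J_0=\begin{pmatrix}(1-S)^{-1}\\ \beta^{-1}S(1-S)^{-1}\end{pmatrix},
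\]
whose lower block is read as zero where $S=0$, satisfies
\begin{equation}\label{e:J0}
Q_0J_0=1,\qquad P_0J_0=B,\qquad R_0J_0=0 .
\end{equation}
The perturbation will be a small multiple of $\nabla=\diag(0,\sigma-\sigma^{-1})$.

We have to keep track of a symmetry. For $Z=\sum a_n(x)\sigma^n$ put
\[
\check Z=\sum a_n(-x)\sigma^{-n},\qquad \Theta=-\diag(\sigma,1),\qquad Z^*=\Theta\check Z .
\]
Then $Z^{**}=Z$ and $[P,Q,R]^*=[\check Q,\check P,-\check R]$. Call $Z$ \emph{symmetric} if $Z^*=Z$. Both $L_0$ and $\nabla$ are symmetric. We have
\[
(UZV)^*=(\Theta\check U\Theta^{-1})\,Z^*\,\check V .
\]
Accordingly, call a pair $(U,V)$ \emph{even} if $\Theta\check U\Theta^{-1}=U$ and $\check V=V$. Even pairs are closed under sums and products, and $UZV$ is symmetric if $Z$ is symmetric and $(U,V)$ is even.

\begin{lem}\label{l:linear}
For every sufficiently large $\rho_0$ there are linear maps $Z\mapsto u,v,\Pi Z$ with $\Pi Z\in\mc N$, such that $\Pi$ is the identity on $\mc N$,
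\[
Z=uL_0+L_0v+\Pi Z,
\]
and, for $\rho_0\le\rho'<\rho\le\rho_0+2$,
\[
\|u\|_{\rho'}+\|v\|_{\rho'}+\|\Pi Z\|_{\rho'}\le e^{C/(\rho-\rho')}\|Z\|_\rho .
\]
If $Z$ is symmetric, then $\Pi Z$ is symmetric and $(u,v)$ is even.
\end{lem}

\begin{proof}
Write $L_0=M+\sigma M'$ with
$M=\left(\begin{smallmatrix}-P_0\\R_0\end{smallmatrix}\right)$ and
$M'=\left(\begin{smallmatrix}Q_0\\0\end{smallmatrix}\right)$.
Outside $D$ the matrix $M$ is invertible, because $1+S$ is. The entries of $M^{-1}$ are combinations of $1$, $1/\omega$, $1/\beta$ and $1/(\beta\omega)$ with step coefficients, so they obey a bound of the form \eqref{e:inverse}.

Consider a term $a\sigma^{-n}$ with $n\ge1$. There are two ways to shorten it:
\begin{align}
a\sigma^{-n}&=L_0\,(M^{-1}a\sigma^{-n})-\sigma M'M^{-1}a\sigma^{-n},\label{e:row}\\
a\sigma^{-n}&=(a\sigma^{-n}M^{-1})\,L_0-a\sigma^{-n}M^{-1}\sigma M'.\label{e:col}
\end{align}
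The first is valid if $\supp a$ misses $D$, and the second if $\supp a-n\alpha$ misses $D$. In both cases the last term has the form $a'\sigma^{-(n-1)}$. The support of $a'$ lies in $\supp a-\alpha$ in the first case, and in $\supp a$ in the second.

Put $\delta=c_0n^{-\nu}/4$, so that $\delta^{-\eta}=C\sqrt n$. By a partition of unity, split $a$ into $O(n^\nu)$ pieces of norm at most $|a|e^{C\sqrt n}$, each supported in an interval $I$ of length at most $\delta$. For one such piece let $\delta_j=\dist(I-j\alpha,D)$, $0\le j\le n$. If $i\ne j$, $t\ge\delta$ and $\delta_i,\delta_j\le t$, then \eqref{e:sep} gives
\[
c_0|i-j|^{-\nu}\le3t .
\]
Taking $t=\delta$, we see that there is an index $k$ such that $\delta_j>\delta$ for all $j\ne k$. For general $t\geq\delta$, among $l$ consecutive indices at most $1+Clt^{1/\nu}$ satisfy $\delta_j\le t$. Summing over dyadic values of $t$ and using $\eta<1/\nu$, we find
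\begin{equation}\label{e:block}
\sum_j\delta_j^{-\eta}\le C\sqrt n+Cl
\end{equation}
for every block of $l$ consecutive indices not containing $k$.

Now apply \eqref{e:row} $k$ times and then \eqref{e:col} $n-k$ times. This inverts $M$ on $I-j\alpha$, first for $j=0,\dots,k-1$ and then for $j=n,\dots,k+1$, but never for $j=k$. What remains has degree zero, and we assign it to $\Pi Z$.

The indices used in the first $i$ moves form at most two blocks. By \eqref{e:inverse} and \eqref{e:block}, the coefficients produced at the $i$-th move have norm at most $|a|\exp(C\sqrt n+C_1i)$, where $C_1$ depends only on $B$ and $\alpha$. Their degree is at most $n-i+1$ in absolute value. Take $\rho_0\ge C_1$. Summing over all moves and pieces, the contribution of $a\sigma^{-n}$ to the three $\rho'$-norms is at most
\[
|a|\,e^{\rho'n+C\sqrt n}\le|a|\,e^{\rho n}\,e^{C^2/(4(\rho-\rho'))}.
\]

Terms of degree zero are assigned to $\Pi Z$ unchanged. If $Z$ has only positive degrees, then $Z^*$ has only non-positive degrees. In this case we decompose $Z^*$ and apply $*$ to the result, which costs a constant factor depending on $\rho_0$. For $Z\in\mc N$ no move is ever made, so $\Pi Z=Z$. Finally, we replace the decomposition of $Z$ by its average with the $*$-image of the decomposition of $Z^*$. This gives the last assertion.
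\end{proof}

\begin{proof}[Proof of Proposition \ref{p:embed}]
Fix $\rho_0$ as in Lemma \ref{l:linear}, with $e^{\rho_0}\ge\sup\|B^{\pm1}\|$.

\emph{Step 1.} We claim that for small $\varepsilon>0$ there are a symmetric $N\in\mc N$ and $U,V\in\mc A_{\rho_0+1}$ such that $N$, $U-1$ and $V-1$ have norm $O(\varepsilon)$ and
\begin{equation}\label{e:equiv}
U\,(L_0+\varepsilon\nabla+N)\,V=L_0 .
\end{equation}
Put $\rho_k=\rho_0+1+1/k$ for $k\ge1$. We construct even pairs $(U_k,V_k)$, symmetric $N_k\in\mc N$ and symmetric $Z_k$ with
\[
U_k(L_0+\varepsilon\nabla+N_k)V_k=L_0+Z_k,
\]
starting from $U_1=V_1=1$, $N_1=0$ and $Z_1=\varepsilon\nabla$. Write $\varepsilon_k=\|Z_k\|_{\rho_k}$.

Assume that $\varepsilon_k\le1$ and that the $\rho_k$-norms of $U_k-1$ and $V_k-1$ are below a small fixed constant. The map $\Pi:\mc A_{\rho_0+1}\to\mc N$ is bounded and fixes $\mc N$. So $N'\mapsto\Pi(U_kN'V_k)$ is within $\frac12$ of the identity on the symmetric elements of $\mc N$. Hence there is a symmetric $N'\in\mc N$ of norm $O(\varepsilon_k)$ such that $Z'=Z_k+U_kN'V_k$ satisfies $\Pi Z'=0$.

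By the lemma, $Z'=uL_0+L_0v$ with $(u,v)$ even and of $\rho_{k+1}$-norm at most $e^{Ck^2}\varepsilon_k$. Put
\[
U_{k+1}=(1-u)U_k,\qquad V_{k+1}=V_k(1-v),\qquad N_{k+1}=N_k+N'.
\]
Then
\[
Z_{k+1}=-uZ'-Z'v+u(L_0+Z')v,\qquad\text{so}\qquad\varepsilon_{k+1}\le e^{Ck^2}\varepsilon_k^2 .
\]
Since $\sum k^22^{-k}<\infty$, this gives $\varepsilon_k\le(C\varepsilon)^{2^{k-1}}$. For small $\varepsilon$ the corrections therefore have total size $O(\varepsilon)$. The assumptions persist, and the limits satisfy \eqref{e:equiv}.

\emph{Step 2.} Write $L_0+N=[P,Q,R]$ and $L=[P,Q,R]+\varepsilon\nabla$. By symmetry, $P(x)=Q(-x)$ and $R$ is odd. Fix $x\in\T$ and put $x_n=x+n\alpha$. An element $Z=\sum a_j\sigma^j$ acts on sequences in $\R^{2m}$ by
\[
(Z_x\Psi)_n=\sum_ja_j(x_n)\Psi_{n+j}.
\]
This is a representation of $\mc A_{\rho_0}$ on the sequences of size $O(e^{\rho_0|n|})$, and finite sums act on all sequences. With $\Psi_n=(\psi_n,w_n)$, the equation $L_x\Psi=0$ reads
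\begin{equation}\label{e:system}
Q(x_{n+1})\Psi_{n+1}=P(x_n)\Psi_n,\qquad
\varepsilon(w_{n+1}-w_{n-1})+R(x_n)\Psi_n=0 .
\end{equation}
The left blocks of $P$ and $Q$ are close to the identity, hence invertible. Put
\[
\mathbf z_n=(\psi_n,\ w_n,\ w_{n+1}+w_{n-1})\in\R^{3m}.
\]
Given $\mathbf z_0$, the second equation determines $w_{\pm1}$, the first then determines $\psi_{\pm1}$, the second determines $w_{\pm2}$, and so on. Thus the solutions of \eqref{e:system} correspond bijectively to the values of $\mathbf z_0$, and likewise to those of any $\mathbf z_n$. It follows that $\mathbf z_{n+1}=f(x_n)\mathbf z_n$ for a $C^\infty$ map $f:\T\to\GL(3m,\R)$.

If $(\Psi_n)$ solves \eqref{e:system} at $x$, then $(\Psi_{-n})$ solves it at $-x$, and $\mathbf z_n$ is replaced by $\mathbf z_{-n}$. Hence $f(n,-x)=f(-n,x)$.

At $x=-\alpha/2$, the matrix $f(x)$ represents the involution $(\Psi_n)\mapsto(\Psi_{1-n})$ of the solution space. This space is parametrised by the pairs $(\Psi_0,\Psi_1)$ with $P(x)(\Psi_1-\Psi_0)=0$. So the eigenspace for $-1$ is isomorphic to $\ker P(x)$, which has dimension $m$. As $\det f$ never vanishes, it has the sign $(-1)^m$ everywhere.

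\emph{Step 3.} Let $t\in\R^m$. By \eqref{e:J0}, the sequence $\Psi_n=J_0(x_n)B(n,x)t$ is annihilated by $(L_0)_x$, and it has size $O(e^{\rho_0|n|})$. Since $LV=U^{-1}L_0$, the sequence $V_x\Psi$ solves \eqref{e:system}. Writing $V=\sum v_j\sigma^j$, we have
\[
(V_x\Psi)_n=J_1(x_n)B(n,x)t,\qquad J_1(x)=\sum_jv_j(x)\,J_0(x+j\alpha)\,B(j,x).
\]
Here $J_1=J_0+O(\varepsilon)$ uniformly in $x$. As $Q_0J_0=1$, the maps $J_1(x)$ are uniformly bounded and uniformly injective for small $\varepsilon$.

Let $J(x)t$ be the vector $\mathbf z_0$ of the solution $V_x\Psi$. Then $J$ is bounded, and the first $2m$ coordinates of $J(x)t$ are $J_1(x)t$. The vector $\mathbf z_1$ of the same solution is $J(x+\alpha)B(x)t$. This proves the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Apply Proposition \ref{p:embed} to the cocycle $B$ of Proposition \ref{p:step}, and call the result $f_0$. Since $m=2$, we have $\det f_0>0$. Put $\lambda=\log\det f_0$ and $f=e^{-\lambda/6}f_0$. Then $f$ takes values in $\SL(6,\R)$ and satisfies $f(n,0)=f(-n,0)$. It is recurrent by Lemma \ref{l:reversible}.

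The smooth function $\lambda$ has mean zero, because $\lambda(n,0)=\lambda(-n,0)$. As $\alpha$ is Diophantine, $\lambda$ is a coboundary. The identity $f_0(n,x)J(x)=J(T^nx)B(n,x)$ now gives
\[
\|B(n,x)\|\le C\,\|f(n,x)\|\qquad\text{for all }n\text{ and }x .
\]
Since $\SL(2,\Z)$ is discrete, Proposition \ref{p:step} shows that $\{T^nx:\|f(n,x)\|\le k\}$ is nowhere dense for all $x$ and $k$. The projection of the orbit closure of any point $(x,g)$ lies in the union of the closures of these sets over $k\geq1$. It is therefore meagre.
\end{proof}

\begin{rem}
By Theorem \ref{t:atkinson}, the almost one-to-one extension $Y$ associated with this cocycle has a disconnected fibre. The set $Y$ lies in $\T\times G/N_G(H)$ with $G=\SL(6,\R)$, since $\Aut(G)^0=\Ad G$. So the answer to \cite[Open question 4.3]{HK} is negative even if the cocycle is smooth and one asks only for connected fibres. As $G$ has no non-trivial homomorphism to $\R$, amenability cannot be dropped from Proposition \ref{p:connected} or Theorem \ref{t:amenable}.
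\end{rem}

The construction depends on the flat function $\omega$, and it leaves the following problem untouched.

\begin{question}
Is every recurrent real-analytic cocycle over an irrational rotation of $\T$, with values in a connected Lie group, regular?
\end{question}

\end{document}
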